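\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\hlinehere}{\noindent\rule[0.5ex]{\linewidth}{1pt}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{Convergence rates of Gibbs samplers for the Bayesian multinomial probit model with unknown covariance}
\author{Claude}
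\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multinomial probit model is a standard model for discrete choice, and the Gibbs sampler of McCulloch and Rossi \cite{MR} is a standard way to fit it. Geometric ergodicity is known for the binary probit sampler, but the existing arguments do not accommodate an unknown covariance matrix. We settle the question for every design, every data set and every proper normal and inverse Wishart prior. We first show that the sampler is \emph{always} geometrically ergodic if the latent utilities of each subject are drawn jointly. The McCulloch--Rossi sampler draws them one at a time, and we show that it is \emph{never} geometrically ergodic when there are three or more alternatives. If the prior has at least two degrees of freedom, its mixing coefficient at lag $m$ is $m^{-\gamma/2+o(1)}$, with an explicit $\gamma$ that depends on the data only through the number of distinct alternatives chosen. Finally, we show that one scalar rescaling step per iteration, of Haar PX-DA type or of the Metropolis type proposed by Nobile \cite{Nobile}, always restores geometric ergodicity.
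\end{abstract}

\section{Introduction}\label{intro}

Let $y_1,\dots,y_n$ record which of the alternatives $0,1,\dots,d$ was picked by each of $n\geq1$ subjects. The multinomial probit model explains these choices through independent latent utility vectors
\[
z_i\mid\beta,\Sigma\sim\N_d(X_i\beta,\Sigma),\qquad i=1,\dots,n,
\]
where $X_i$ is a known $d\times p$ matrix, and both $\beta\in\R^p$ and the covariance matrix $\Sigma$ are unknown. Utilities are measured relative to alternative $0$, so we give every vector $z\in\R^d$ an extra coordinate $z_0=0$. Then $y_i=a$ when $z_i$ lies in the cone
\[
C_a=\{z\in\R^d: z_a>z_b\text{ for all }b\in\{0,\dots,d\}\setminus\{a\}\}.
\]
The likelihood depends only on $\beta/\sqrt{\Sigma_{11}}$ and $\Sigma/\Sigma_{11}$, which are the quantities reported in practice. Following McCulloch and Rossi \cite{MR}, we leave the scale free and use the independent priors
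\[
\beta\sim\N_p(\mu,Q^{-1}),\qquad \Omega:=\Sigma^{-1}\sim\W_d(\nu,S^{-1}).
\]
Here $Q$ and $S$ are positive definite and $\nu>d-1$ is real. These are exactly the conditions for the prior to be proper.

The posterior density of $(\beta,\Sigma)$ involves $n$ normal integrals of dimension $d$, which can be avoided by keeping the utilities in the state. Let $Z$ be the $n\times d$ matrix with rows $z_i^T$, let $Z_j$ be its $j$th column, and let $Z_{-j}$ consist of the other columns. Let $\Delta$ have rows $(z_i-X_i\beta)^T$, and put
\[
\Z=\{Z: z_i\in C_{y_i}\text{ for all }i\},\quad \theta=Q^{1/2}(\beta-\mu),\quad \Gamma=S+\Delta^T\Delta,\quad T=\tr(\Omega\Gamma).
\]
The posterior distribution $\Pi$ of $x=(Z,\beta,\Sigma)$ has density
\begin{equation}\label{joint}
\pi(x)\propto\one_{\Z}(Z)\,(\det\Sigma)^{-(\nu+n+d+1)/2}\exp\left(-\tfrac12|\theta|^2-\tfrac12T\right).
\end{equation}
Its full conditionals are standard, and they define the McCulloch--Rossi (MR) chain $\Psi=(x_m)_{m\geq0}$, which is implemented as \texttt{rmnpGibbs} in the R package \texttt{bayesm}.

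\medskip
\noindent\begin{minipage}{\textwidth}
\hlinehere

One iteration of the MR chain $\Psi$:

\hlinehere
\begin{enumerate}[label=(\roman*)]
\item For each $i$, and for $j=1,\dots,d$ in turn, draw $z_{ij}$ from its univariate truncated normal full conditional.
\item Draw $\beta\sim\N_p\big(V(Q\mu+\sum_iX_i^T\Omega z_i),\,V\big)$, where $V=(Q+\sum_iX_i^T\Omega X_i)^{-1}$.
\item Draw $\Omega\sim\W_d(\nu+n,\Gamma^{-1})$.
\end{enumerate}
\hlinehere
\end{minipage}
\medskip

\noindent If step (i) instead draws each whole vector $z_i$ from $\N_d(X_i\beta,\Sigma)$ truncated to $C_{y_i}$, we obtain the \emph{block chain} $\Psi_B$. This is the direct analogue of the binary sampler of Albert and Chib \cite{AC}, but its first step is harder to implement.

Monte Carlo standard errors rest on a central limit theorem, and geometric ergodicity is the usual way to obtain one. For binary responses the theory is well developed. Roy and Hobert \cite{RH} proved geometric ergodicity under a flat prior, and Chakraborty and Khare \cite{CK} proved it for every design under a proper normal prior. Wang and Roy \cite{WR} treated probit mixed models. Quantitative bounds are due to Qin and Hobert \cite{QH}, Lee and Zhang \cite{LZ}, and Ascolani and Zanella \cite{AZ}. The last paper also covers multinomial responses, by an argument that needs the posterior of $(Z,\beta)$ to be a truncated Gaussian, as it is when $\Sigma$ is known. When $\Sigma$ is unknown, this posterior has polynomial tails and is not log-concave. In that case we know of proofs of ergodicity \cite{MR,Nobile} and of numerical comparisons \cite{IvD,JvD}, but of no result that decides whether these chains are geometrically ergodic.

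Our first contribution (Theorem~\ref{thm1}) is that the block chain is geometrically ergodic with no conditions on $n$, $p$, $d$, the design, the responses or the proper prior.

Our second and main contribution (Theorem~\ref{thm2}) is that for $d\geq2$ the MR chain is never geometrically ergodic, together with the rate at which it does converge. Let $J=\{y_1,\dots,y_n\}$ be the set of alternatives chosen at least once, and define
\begin{equation}\label{gamma}
\kappa=\nu-d+1>0,\qquad k=\max(\#J-2,\,0),\qquad \gamma=\kappa+\min(k,\ \kappa+2).
\end{equation}
The strong mixing coefficient of $\Psi$ at lag $m$ is $m^{-\gamma/2+o(1)}$ whenever $\nu\geq2$, which is automatic for $d\geq3$. In the remaining case, $d=2$ and $1<\nu<2$, we obtain polynomial upper and lower bounds whose exponents do not match. The slow decay is not confined to the unidentified scale, because it occurs for events determined by $\Sigma/\Sigma_{11}$.

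Our third contribution (Theorem~\ref{thm3}) is that a known and inexpensive modification removes the defect. If the state is rescaled by a random scalar after each iteration, as in the hybrid chain of Nobile \cite{Nobile}, the chain is geometrically ergodic in all cases. In the binary model, a rescaling step improves the spectrum of a chain that is already geometrically ergodic \cite{CK}. Here it turns a polynomial rate into a geometric one.

The proofs start from the idea behind the drift condition of Chakraborty and Khare \cite{CK}: a proper prior supplies a strict contraction for every design, while the truncation imposed by the data costs only a constant. We use this idea twice. For the normal prior, their ridge contraction gives a drift condition that holds uniformly in $Z$. For the Wishart prior, we exhibit a contraction of the posterior measure under the map ``shrink $Z$, then add bounded noise'', which never leaves the cone $\Z$. Together these give one inequality, \eqref{main} below, that reduces the convergence of all the chains to the cost of shrinking $Z$ by a fixed factor. Our constants are not explicit in $n$, $p$ and $d$. The samplers of \cite{MPR} and \cite{IvD} use different priors and are not covered.

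The paper is arranged as follows. Section~\ref{geo} proves the basic inequality and treats the block chain. Section~\ref{poly} determines the rate of the MR chain, and Section~\ref{sand} treats the rescaled chains. Section~\ref{illus} evaluates the rate in an example. The supporting estimates are proved in Appendix~\ref{app}.

\section{Geometric Ergodicity for the block chain}\label{geo}

A chain with transition function $K$ is \emph{geometrically ergodic} if there are $\rho<1$ and a finite function $M$ such that
\[
\sup_A|K^m(x,A)-\Pi(A)|\leq M(x)\rho^m\qquad\text{for all }x\text{ and all }m\geq1.
\]
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the spectral norm of a matrix, and $\|\cdot\|$ for the norm of $L^2(\Pi)$. The subspace of mean zero functions is $L_0^2(\Pi)$. Unless stated otherwise, $\E$ is expectation under $\Pi$. The letters $c$ and $C$ denote positive finite constants that may change from line to line. They may depend on the data, the prior and parameters that have been fixed, but not on the function under consideration. The facts about Wishart matrices that we use are listed at the start of Appendix~\ref{app}.

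Let $P_j$, $P_Z$, $P_\beta$ and $P_\Sigma$ be the conditional expectations given everything except $Z_j$, $Z$, $\beta$ and $\Sigma$ respectively. They are orthogonal projections on $L^2(\Pi)$. The rows of $Z$ are independent given $(\beta,\Sigma)$, so step (i) is the same as updating the columns of $Z$ in turn. The Markov operators of $\Psi$ and $\Psi_B$ are therefore
\[
K=P_1\cdots P_dP_\beta P_\Sigma,\qquad K_B=P_ZP_\beta P_\Sigma .
\]
We will work with the quadratic form
\[
\En(f)=\sum_{j=1}^d\|f-P_jf\|^2+\|f-P_\beta f\|^2+\|f-P_\Sigma f\|^2 .
\]
The cone $C_0$ is the negative orthant, and for $a\geq1$ the cone $C_a$ contains the orthant on which only $z_a$ is positive. Hence
\begin{equation}\label{cone}
\Z\text{ is an open convex cone containing an open orthant }O\text{ of }\R^{n\times d}.
\end{equation}
In particular $\Z+\overline O\subseteq\Z$.

\begin{theorem}\label{thm1}
For every $d\geq1$, every design, every response vector and every proper prior of the above form, $K_B$ has norm less than $1$ on $L^2_0(\Pi)$, and $\Psi_B$ is geometrically ergodic.
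\end{theorem}

\begin{proof}
Let $f\in L^2(\Pi)$ and $h(Z)=\E(f\mid Z)$. Steps 1--4 do not involve $P_Z$, and they will be used again for the other chains.

\step{Step 1: The marginal density of $Z$.}
Any two $n\times d$ matrices satisfy
\begin{equation}\label{elem}
I+(A+B)^T(A+B)\preceq2(1+|B|^2)(I+A^TA).
\end{equation}
With $\Gamma_0=I+Z^TZ$, it follows that
\begin{equation}\label{Gam}
c(1+|\beta|^2)^{-1}\Gamma_0\preceq\Gamma\preceq C(1+|\beta|^2)\Gamma_0 .
\end{equation}
Integrating $\Sigma$ out of \eqref{joint} gives $\pi(Z,\beta)\propto\one_\Z(Z)e^{-|\theta|^2/2}(\det\Gamma)^{-(\nu+n)/2}$. Also, $T\sim\chi^2_{d(\nu+n)}$ given $(Z,\beta)$. Define
\[
w(Z)=\det(I+Z^TZ)^{-(\nu+n)/2}\quad(Z\in\R^{n\times d}),\qquad G=\{x:|\beta|\leq1,\ T\leq1\}.
\]
The Gaussian factor integrates every power of $1+|\beta|^2$. So \eqref{Gam} shows that, uniformly in $Z\in\Z$ and for each fixed $s>0$,
\begin{equation}\label{marg}
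c\,w(Z)\leq\pi(Z)\leq C\,w(Z),\qquad \E(|\beta|^s\mid Z)\leq C,\qquad \Pi(G\mid Z)\geq c .
\end{equation}
From \eqref{cone}, \eqref{elem} and \eqref{marg} we obtain, for each $L\geq1$ and every function $F\geq0$,
\begin{equation}\label{push}
\E F(gZ+\xi)\leq C_L\,\E F(Z)\qquad\text{if }L^{-1}\leq g\leq L,\ \ \xi\in\overline O,\ \ |\xi|\leq L .
\end{equation}

\step{Step 2: Contraction from the normal prior.}
We claim that
\begin{equation}\label{gap}
\|f-h\|^2\leq C\,\En(f).
\end{equation}
Fix $Z$, and consider the chain on $\beta$ that draws $\Omega$ by (iii) and then $\beta'$ by (ii). Geometric ergodicity of such complete-data chains is familiar (see \cite{EJ}), but we need a rate that does not depend on $Z$. Stack the matrices $\Omega^{1/2}X_iQ^{-1/2}$ into a matrix $B$, and the vectors $\Omega^{1/2}(z_i-X_i\beta)$ into a vector $e$. Then $|e|^2\leq T$ and $\|B\|_{\op}^2\leq b\tr(\Omega S)\leq bT$, where $b$ depends only on the design and the prior. Given $\Omega$, the new value of $\theta$ is
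\[
\theta'\sim\N_p\left((I+B^TB)^{-1}B^T(B\theta+e),\ (I+B^TB)^{-1}\right).
\]
As in \cite{CK}, the singular value decomposition of $B$ gives
\[
\|(I+B^TB)^{-1}B^TB\|_{\op}\leq\frac{bT}{1+bT},\qquad\|(I+B^TB)^{-1}B^T\|_{\op}\leq1 .
\]
The distribution of $T$ does not depend on $(Z,\beta)$. We therefore have the drift condition
\[
\E(|\theta'|\mid\theta,Z)\leq\lambda|\theta|+b',\qquad \lambda=\E\frac{bT}{1+bT}<1,\quad b'=\E\sqrt T+\sqrt p .
\]
Fix $L'>2b'/(1-\lambda)$. If $|\theta|\leq L'$ and $T\leq1$, the normal distribution above has mean of length at most $L'+1$ and covariance between $(1+b)^{-1}I$ and $I$. So on $\{|\theta|\leq L'\}$ the transition function dominates $\varepsilon$ times the uniform distribution on the unit ball, with $\varepsilon>0$ free of $Z$. Under such drift and minorization conditions, Rosenthal \cite[Theorem 12]{Ros} bounds the total variation distance to stationarity after $m$ steps by $C(1+|\theta|)\rho^m$, where $C$ and $\rho<1$ depend only on $(\lambda,b',L',\varepsilon)$.

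The operator of this chain is self-adjoint and positive. The total variation bound shows that the spectral measure of each bounded centered function has $m$th moment $O(\rho^m)$, and hence is supported in $[0,\rho]$. By density, the operator has norm at most $\rho$ on centered functions. In other words, $\E\{(P_\beta\varphi)^2\mid Z\}\leq\rho\,\E(\varphi^2\mid Z)$ whenever $\varphi=\varphi(Z,\beta)$ and $\E(\varphi\mid Z)=0$. Taking $\varphi=P_\Sigma f_0$ with $f_0=f-h$ gives $\|P_\beta P_\Sigma f_0\|\leq\sqrt\rho\,\|f_0\|$. Thus
\[
(1-\sqrt\rho)\|f_0\|\leq\|f_0-P_\beta P_\Sigma f_0\|\leq\|f-P_\beta f\|+\|f-P_\Sigma f\|,
\]
which proves \eqref{gap}.

\step{Step 3: Contraction from the Wishart prior.}
Let $\xi$ be uniform on $\{\xi\in O:|\xi|\leq1\}$ and independent of $Z\sim\pi$. For $t>1$ put
\[
Y=Z/t+\xi .
\]
By \eqref{cone}, $Y\in\Z$. Let $\Z_0=\{Z\in\Z:\|Z\|_{\op}<2\}$. By \eqref{marg} and Proposition~\ref{volume}, the density of $Y$ on $\Z\setminus\Z_0$ is at most $C_1t^{-\kappa}\pi(\cdot)$, where $C_1$ does not depend on $t$. \emph{We now fix, for the rest of the paper, a value $t>1$ with $C_1t^{-\kappa}\leq1/4$.} Using \eqref{push} on $\Z_0$, we get for every real $a$
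\begin{equation}\label{contr}
\E\{h(Y)-a\}^2\leq\tfrac14\|h-a\|^2+C\,\E\left[\{h(Z)-a\}^2\one_{\Z_0}(Z)\right].
\end{equation}

As in the Lyapunov method for Poincar\'e inequalities \cite{BBCG}, the last term is handled by a local inequality. Choose $\xi_0$ so that $O$ contains the closed ball with center $\xi_0$ and radius $1+4\sqrt d$. Let $L=|\xi_0|+1+4\sqrt d$, and define
\[
D_h(Z)=\int_{\xi\in O,\ |\xi|\leq L}\{h(Z+\xi)-h(Z)\}^2\,d\xi,\qquad \Sh(h)=\E\{h(Z/t)-h(Z)\}^2 .
\]
Suppose that $Z,Z'\in\Z$ and $|Z-Z'|\leq4\sqrt d$. For each $Z''$ in the unit ball about $Z+\xi_0$, both $Z''-Z$ and $Z''-Z'$ lie in $O$ and have length at most $L$. Comparing $h(Z)$ and $h(Z')$ with $h(Z'')$, and averaging over $Z''$, gives
\begin{equation}\label{two}
\{h(Z)-h(Z')\}^2\leq C\{D_h(Z)+D_h(Z')\}.
\end{equation}
The set $\Z_0$ has positive probability and diameter at most $4\sqrt d$. So if $a$ is the mean of $h$ on $\Z_0$, the last term of \eqref{contr} is at most $C\,\E D_h$. Moreover, by \eqref{push},
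\[
\E\{h(Y)-h(Z)\}^2\leq2\Sh(h)+C\,\E D_h(Z/t)\leq2\Sh(h)+C\,\E D_h .
\]
Write $h(Z)-a=\{h(Z)-h(Y)\}+\{h(Y)-a\}$. Minkowski's inequality now gives
$\|h-a\|\leq\frac12\|h-a\|+C\{\Sh(h)+\E D_h\}^{1/2}$, and hence
\begin{equation}\label{PZ}
\var(h)\leq C\{\Sh(h)+\E D_h\}.
\end{equation}

\step{Step 4: Comparison with the Gibbs updates.}
Let $P$ be a conditional expectation, and let $\Phi$ be an injective affine map of the state space into itself that does not change the variables on which $P$ conditions. Suppose that $\Phi$ sends $Z$ to a function $\varphi(Z)$, and that $\pi(x)\leq C\pi(\Phi(x))$ on $G$. Since $(Ph)\circ\Phi=Ph$, \eqref{marg} and a change of variables give
\begin{equation}\label{move}
\E\{h(\varphi(Z))-h(Z)\}^2\leq C\,\E\left[\one_G\{(h-Ph)\circ\Phi-(h-Ph)\}^2\right]\leq C\|h-Ph\|^2 .
\end{equation}
On $G$, the quantities $\beta$, $\Omega$ and $\Delta\Omega^{1/2}$ are bounded, and therefore so is $Z\Omega^{1/2}$. It follows that, for $x\in G$, both $T$ and $\theta$ remain bounded at each of the points
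\begin{equation}\label{maps}
(Z+\xi,\beta,\Sigma),\qquad(Z/t,\beta,\Sigma),\qquad(Z/t,\beta/t,\Sigma/t^2),
\end{equation}
uniformly over $\xi\in\overline O$ with $|\xi|\leq L$. By \eqref{joint}, all three maps satisfy the density condition.

If $\xi$ vanishes outside column $j$, then \eqref{move} applies to the first map with $P=P_j$. A general $\xi$ can be added one column at a time, with \eqref{push} applied at the intermediate points. Since $\|h-P_jh\|\leq\|f-P_jf\|+\|f-h\|$, we conclude from \eqref{gap} that
\begin{equation}\label{Dh}
\E D_h\leq C\sum_{j=1}^d\|h-P_jh\|^2\leq C\,\En(f).
\end{equation}
Combining \eqref{gap}, \eqref{PZ} and \eqref{Dh} with $\var(f)=\|f-h\|^2+\var(h)$, we reach the basic inequality
\begin{equation}\label{main}
\var(f)\leq C\{\En(f)+\Sh(h)\},\qquad h=\E(f\mid Z).
\end{equation}

\step{Step 5: The block chain.}
Let $\En_B(f)=\|f-P_Zf\|^2+\|f-P_\beta f\|^2+\|f-P_\Sigma f\|^2$. The range of $P_Z$ is contained in that of $P_j$, so $\En\leq d\,\En_B$. Applying \eqref{move} to the second map in \eqref{maps} with $P=P_Z$, and then using \eqref{gap}, gives $\Sh(h)\leq C\,\En_B(f)$. Hence $\var(f)\leq C\,\En_B(f)$ for all $f$. For $f\in L^2_0(\Pi)$, Proposition~\ref{proj}(a) now yields
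\[
\|K_Bf\|^2\leq C\,\En_B(K_Bf)\leq C\left(\|f\|^2-\|K_Bf\|^2\right).
\]
So $K_B$ has norm less than $1$ on $L^2_0(\Pi)$. Proposition~\ref{start}, with $R$ the identity, gives geometric ergodicity.
\end{proof}

\begin{remark}\label{mvp}
The only property of the cones that was used is \eqref{cone}. The theorem therefore also holds for the multivariate probit model with unrestricted $\Sigma$ \cite{EA}, in which each $z_i$ is known to lie in an orthant. For $d=1$ the chains $\Psi$ and $\Psi_B$ coincide, so the MR chain is geometrically ergodic when there are two alternatives.
\end{remark}

\section{Polynomial mixing rate for the MR chain}\label{poly}

Start $\Psi$ from $\Pi$. Its strong mixing coefficient is
\[
\alpha(m)=\sup_{A,B}\left|\Pr(x_0\in A,\ x_m\in B)-\Pi(A)\Pi(B)\right| .
\]
If a chain is geometrically ergodic, even only from $\Pi$-almost every starting point, then $\alpha(m)$ decays exponentially (Nummelin and Tuominen \cite{NT}; see also \cite[Theorem 3.7]{Bradley}).

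The mechanism behind the next theorem is the following. When every column of $Z$ is long but is nearly a linear combination of the others, $\Sigma$ is large and ill conditioned. The conditional variances used in step (i) then stay of order one, and the chain needs about $r^2$ iterations to shrink a matrix of size $r$. The posterior probability of such matrices is about $r^{-\gamma}$. The principle that bounded steps and polynomial tails exclude geometric ergodicity is due to Jarner and Tweedie \cite{JT}. Here the steps are small only on part of the tail, and we must show that no data set can make this part negligible.

\begin{theorem}\label{thm2}
Let $d\geq2$, and let $\gamma$ be given by \eqref{gamma}. For every design, response vector and proper prior of the above form, and every $\epsilon>0$,
\[
m^{-\gamma/\min(\nu,2)-\epsilon}\ \leq\ \alpha(m)\ \leq\ m^{-\gamma/2+\epsilon}\qquad\text{for all large }m .
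\]
The lower bound remains true if the supremum defining $\alpha(m)$ is restricted to events determined by $\Sigma/\Sigma_{11}$. In particular, $\Psi$ is not geometrically ergodic, and $\alpha(m)=m^{-\gamma/2+o(1)}$ if $\nu\geq2$.
\end{theorem}

\begin{proof}
Put $\sigma_j(Z)=\{(\Gamma_0^{-1})_{jj}\}^{-1/2}$. Propositions~\ref{upper} and \ref{lower} state that
\begin{gather}
\E\left\{\sigma_j(Z)^q|Z_{-j}|^\delta\right\}<\infty\qquad\text{for }0\leq q<\nu,\ \ 0<\delta<\gamma,\label{mom}\\
\Pi\Big(\min_{i,j}|z_{ij}|\geq r\Big)\geq cr^{-\gamma}\qquad\text{for large }r,\label{tail}
\end{gather}
where $j$ ranges over $1,\dots,d$. Fix $\delta\in(0,\gamma)$. Since $|Z|\leq|Z_{-1}|+|Z_{-2}|$, \eqref{mom} with $q=0$ gives $\E|Z|^\delta<\infty$.

\step{Upper bound.}
We derive a weak Poincar\'e inequality in the sense of \cite{RW,ALPW}. Let $|f|\leq1$ and $h=\E(f\mid Z)$. For an integer $r\geq1$, put $g_l=1-(1-1/t)l/r$ for $l=0,\dots,r$. If $|Z|\leq r$, consecutive points $g_lZ$ are within distance one of each other. By \eqref{two} and the Cauchy--Schwarz inequality,
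\[
\{h(Z/t)-h(Z)\}^2\leq Cr\sum_{l=0}^rD_h(g_lZ)\qquad\text{if }|Z|\leq r.
\]
Now \eqref{push} and \eqref{Dh} give $\Sh(h)\leq Cr^2\En(f)+4\Pi(|Z|>r)$. So \eqref{main} becomes
\[
\var(f)\leq Cr^2\En(f)+Cr^{-\delta},
\]
with $C$ free of $r$. Suppose also that $\E f=0$, and let $v_m=\|K^mf\|^2$. Applying the last inequality to $K^{m+1}f$, and using Proposition~\ref{proj}(a), we get
\[
v_{m+1}\leq Cr^2(v_m-v_{m+1})+Cr^{-\delta}.
\]
Equivalently, $(1+Cr^2)(v_{m+1}-Cr^{-\delta})\leq Cr^2(v_m-Cr^{-\delta})$. Hence $v_m\leq Cr^{-\delta}+e^{-cm/r^2}$. The choice $r=\lceil\sqrt m/\log m\rceil$ gives $v_m\leq Cm^{-\delta/2}(\log m)^\delta$ for $m\geq2$.

The same bound holds for the adjoint $K^*$, which is the product of the same projections in reverse order. If $f_1$ and $f_2$ are centered indicators, then
\[
|\langle f_1,K^mf_2\rangle|\leq\|(K^*)^{\lfloor m/2\rfloor}f_1\|\,\|K^{\lceil m/2\rceil}f_2\|\leq Cm^{-\delta/2}(\log m)^\delta .
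\]
Since $\delta<\gamma$ is arbitrary, the upper bound follows.

\step{Lower bound.}
Fix $1\leq q<\min(\nu,2)$, which is possible because $\nu>d-1\geq1$. Take $\delta<\gamma$ with $\delta>\max(\gamma-1/4,\,2\gamma/3)$. For large $r$, define on all of $\R^{n\times d}$
\[
f(Z)=\min\Big\{1,\ \big(r^{-1}\min_j|Z_j|-1\big)_+\Big\}.
\]
This function is $r^{-1}$-Lipschitz, and $\|f\|^2\geq cr^{-\gamma}$ by \eqref{tail}. Clearly $P_\beta f=P_\Sigma f=f$.

Let $\widehat Z$ be $Z$ with its $j$th column replaced by $Z_j-\Delta\Omega e_j/\Omega_{jj}$, where $e_j$ is the $j$th unit vector. The terms in $Z_j$ cancel, so $f(\widehat Z)$ lies in the range of $P_j$. Also $|\Delta\Omega e_j|^2\leq|\Delta\Omega^{1/2}|^2\,\Omega_{jj}$, so $|Z-\widehat Z|^2\leq T/\Omega_{jj}$. Both $f(Z)$ and $f(\widehat Z)$ vanish unless $|Z_{-j}|>r$. Using $\min(1,s^2)\leq s^q$, we obtain
\[
\|f-P_jf\|^2\leq\E\{f(Z)-f(\widehat Z)\}^2\leq r^{-q}\,\E\left[(T/\Omega_{jj})^{q/2}\one(|Z_{-j}|>r)\right].
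\]
Given $(Z,\beta)$, we have $T\sim\chi^2_{d(\nu+n)}$ and $\Omega_{jj}/(\Gamma^{-1})_{jj}\sim\chi^2_{\nu+n}$. Since $q<\nu+n$, H\"older's inequality, \eqref{Gam} and \eqref{marg} give $\E\{(T/\Omega_{jj})^{q/2}\mid Z\}\leq C\sigma_j(Z)^q$. By \eqref{mom}, therefore, $\En(f)\leq Cr^{-q-\delta}$. Proposition~\ref{proj}(b) now provides $c_1>0$ such that
\begin{equation}\label{stick}
\langle f,K^mf\rangle\geq\tfrac12\|f\|^2\geq cr^{-\gamma}\qquad\text{whenever }m\leq c_1r^{q+\delta-\gamma}.
\end{equation}

It remains to pass from $f$ to an event determined by $\Sigma/\Sigma_{11}$. Let $\zeta=(\Omega_{11}\Sigma_{22})^{1/2}$, which is unchanged when $\Sigma$ is multiplied by a scalar, and let $A=\{\zeta\geq r^{3/4}\}$. Given $(Z,\beta)$, the variable $\zeta^2$ is distributed as
\[
(\Gamma^{-1})_{11}\,\Gamma_{22}\;\chi^2_{\nu+n}/\chi^2_{\kappa+n},
\]
with independent chi-squared variables. Since $\delta<\gamma<\kappa+n$, \eqref{Gam} and \eqref{marg} imply
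\[
\E(\zeta^\delta\mid Z)\leq C(1+|Z_2|)^\delta,\qquad\E(\zeta^{-1}\mid Z)\leq C\sigma_1(Z)/|Z_2| .
\]
The first bound gives $\Pi(A)^2\leq Cr^{-3\delta/2}$. The second, together with \eqref{mom} for the exponent $1$, gives
\[
\E(f\one_{A^c})\leq r^{3/4}\,\E\left[\zeta^{-1}\one(|Z_2|>r)\right]\leq Cr^{-1/4-\delta}.
\]
By the choice of $\delta$, both quantities are $o(r^{-\gamma})$. So for large $r$, and $m$ as in \eqref{stick},
\[
\Pr(x_0\in A,\ x_m\in A)-\Pi(A)^2\geq\langle f,K^mf\rangle-2\,\E(f\one_{A^c})-\Pi(A)^2\geq cr^{-\gamma}.
\]
Take $r=(m/c_1)^{1/(q+\delta-\gamma)}$. Then $\alpha(m)\geq cm^{-\gamma/(q+\delta-\gamma)}$ for large $m$. The result follows on taking $q$ close to $\min(\nu,2)$ and $\delta$ close to $\gamma$.
\end{proof}

\begin{remark}\label{all}
If every alternative is chosen at least once, then $k=d-1$ and
\[
\gamma=\min\{\nu,\ 2(\nu-d+2)\}.
\]
Further observations change the constants but cannot improve the exponent.
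\end{remark}

\begin{remark}\label{clt}
The upper bound gives a central limit theorem although geometric ergodicity fails. By Ibragimov's theorem (see \cite{Jones}), averages of $f$ along the stationary chain are asymptotically normal if $\E|f|^{2+\eta}<\infty$ and $\sum_m\alpha(m)^{\eta/(2+\eta)}<\infty$ for some $\eta>0$. When $\gamma>2$, this applies to every $f$ with all moments finite. Examples are choice probabilities, correlations and, because $1/\Sigma_{11}\leq\Omega_{11}\leq CT$, the coordinates of $\beta/\sqrt{\Sigma_{11}}$. If every alternative is chosen, the condition $\gamma>2$ is simply $\nu>2$.
\end{remark}

\section{Sandwich Algorithms}\label{sand}

Inequality \eqref{main} shows that the MR chain lacks only a cheap way to shrink $Z$. Such a move is supplied by the parameter expansion and sandwich constructions of Liu and Wu \cite{LW}, Liu and Sabatti \cite{LS} and Hobert and Marchev \cite{HM}. Let $g>0$ act on the state by
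\[
g\cdot x=(gZ,\ g\beta,\ g^2\Sigma).
\]
This map has Jacobian $g^{nd+p+d(d+1)}$. By \eqref{joint}, the product of this Jacobian and $\pi(g\cdot x)/\pi(x)$ is $\omega_x(g)/\omega_x(1)$, where
\[
\omega_x(g)=g^{p-\nu d}\exp\left\{-\tfrac12(g\beta-\mu)^TQ(g\beta-\mu)-\frac{\tr(S\Omega)}{2g^2}\right\}.
\]
Let $\psi$ be any continuous positive density on $(0,\infty)$, such as the exponential density. We insert one of two steps between the update of the parameters and the next update of the utilities.

\medskip
\noindent\begin{minipage}{\textwidth}
\hlinehere

One iteration of the Haar chain $\Psi_H$ or of the hybrid chain $\Psi_N$:

\hlinehere

\smallskip
Perform steps (i)--(iii) of $\Psi$, and call the result $x$. Then:
\begin{itemize}[leftmargin=4em]
\item[(iv-H)] For $\Psi_H$, draw $g$ from the density proportional to $\omega_x(g)/g$, and move to $g\cdot x$.
\item[(iv-N)] For $\Psi_N$, draw $g\sim\psi$, and move to $g\cdot x$ with probability
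\[
\min\left\{1,\ \frac{\omega_x(g)\,\psi(1/g)}{g^2\,\omega_x(1)\,\psi(g)}\right\}.
\]
\end{itemize}
\hlinehere
\end{minipage}
\medskip

Step (iv-H) draws $\Sigma_{11}$ from its conditional distribution given $\Sigma_{11}^{-1/2}\cdot x$, so its operator is a conditional expectation. It is well defined when $\beta\neq0$, which holds almost surely after step (ii). If $\mu=0$, then $g^2$ has a generalized inverse Gaussian distribution. Step (iv-N) is a Metropolis--Hastings step for the same conditional distribution. It is the move proposed by Nobile \cite{Nobile}; see \cite{IvD} for a correction to the original acceptance ratio.

\begin{theorem}\label{thm3}
For every $d\geq1$, every design, every response vector and every proper prior of the above form, the chains $\Psi_H$ and $\Psi_N$ are geometrically ergodic.
\end{theorem}

\begin{proof}
Let $R$ be the Markov operator of step (iv), so that the chain has operator $KR$. Put $\En_R(f)=\|f\|^2-\|Rf\|^2$. We first show that every square integrable function $h$ of $Z$ satisfies
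\begin{equation}\label{SR}
\Sh(h)\leq C\,\En_R(h).
\end{equation}

For $\Psi_H$ we have $\En_R(h)=\|h-Rh\|^2$, and \eqref{SR} is \eqref{move} for the third map in \eqref{maps}.

For $\Psi_N$, invariance of $\Pi$ gives
\[
\En_R(h)=\frac12\iiint\{h(x')-h(x'')\}^2R(x,dx')R(x,dx'')\,\Pi(dx).
\]
If $x\in G$ and $1/t\leq g\leq2$, both $\psi(g)$ and the acceptance probability are bounded below. By \eqref{marg},
\[
\En_R(h)\geq c\int_{1/t}^2\int_{1/t}^2\E\{h(gZ)-h(g'Z)\}^2\,dg\,dg' .
\]
On the other hand, for $g,g'\in[1,2]$, \eqref{push} with the factor $1/g$ gives
\[
\Sh(h)\leq C\,\E\{h(gZ/t)-h(gZ)\}^2\leq C\,\E\{h(gZ/t)-h(g'Z)\}^2+C\,\E\{h(gZ)-h(g'Z)\}^2 .
\]
Integrating over $g,g'\in[1,2]$ proves \eqref{SR}.

Now let $h=\E(f\mid Z)$. Since $\En_R$ is a nonnegative quadratic form bounded by $\|\cdot\|^2$, we have $\En_R(h)\leq2\En_R(f)+2\|f-h\|^2$. Thus \eqref{gap}, \eqref{main} and \eqref{SR} imply $\var(f)\leq C\{\En(f)+\En_R(f)\}$. Apply this to $Kf$, where $f\in L_0^2(\Pi)$. By Proposition~\ref{proj}(a),
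\[
\|RKf\|^2\leq\|Kf\|^2\leq C\{\En(Kf)+\En_R(Kf)\}\leq C\left(\|f\|^2-\|RKf\|^2\right).
\]
So $RK$ has norm $\rho<1$ on $L_0^2(\Pi)$, and $(KR)^m=K(RK)^{m-1}R$ has norm at most $\rho^{m-1}$ there. Proposition~\ref{start} completes the proof.
\end{proof}

\begin{remark}
As in Remark~\ref{mvp}, the theorem also holds for the multivariate probit model.
\end{remark}

\section{Illustration}\label{illus}

Consider a choice among six brands, so that $d=5$, as in the margarine example of \cite{JvD}. The table gives the exponent $\gamma/2$ of Theorem~\ref{thm2} for two priors. The entries are computed from \eqref{gamma}, and they hold for every design and sample size.

\begin{center}
\begin{tabular}{lccccc}
\toprule
Number of brands bought at least once & $\leq2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
$\nu=5$ & $1/2$ & $1$ & $3/2$ & $2$ & $2$\\
$\nu=8$ & $2$ & $5/2$ & $3$ & $7/2$ & $4$\\
\bottomrule
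\end{tabular}
\end{center}

\noindent With $\nu=5$ and all brands bought, the MR chain has $\alpha(m)=m^{-2+o(1)}$, and Remark~\ref{clt} applies. For $\Psi_B$, $\Psi_H$ and $\Psi_N$, the decay is exponential in every cell.

Imai and van Dyk \cite{IvD} found in simulations that Nobile's step mainly helps the unidentified scale, with little gain for the identified parameters. This is compatible with our results, which concern long lags and rare visits to nearly singular covariance matrices. Those visits are what the extra step shortens, at the cost of one scalar draw per iteration.

\appendix
\section{Technical Results}\label{app}

We use the following standard facts \cite[Section 3.2]{Muir}, which hold for all real $\nu>d-1$. Let $\Omega\sim\W_d(\nu,\Gamma^{-1})$ and $\Sigma=\Omega^{-1}$, and let $\Sigma_{-j}$ be $\Sigma$ without its $j$th row and column.
\begin{enumerate}[label=(W\arabic*)]
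\item We have $\tr(\Omega\Gamma)\sim\chi^2_{\nu d}$, $\ \Omega_{jj}/(\Gamma^{-1})_{jj}\sim\chi^2_\nu$ and $\Gamma_{jj}/\Sigma_{jj}\sim\chi^2_{\nu-d+1}$. The entry $\Omega_{jj}$ is independent of $\Sigma_{-j}$.
\item If $\Gamma=I$, then $\Omega_{jj}$, $\ -\Omega_{-j,j}/\sqrt{\Omega_{jj}}\sim\N_{d-1}(0,I)$ and $\Sigma_{-j}^{-1}\sim\W_{d-1}(\nu-1,I)$ are independent.
\item A $\W_e(\kappa+e-1,I)$ matrix has uniformly distributed eigenvectors, independent of its eigenvalues $l_1<\dots<l_e$. The eigenvalues have density proportional to $\prod_il_i^{\kappa/2-1}\exp(-l_i/2)\prod_{i<i'}(l_{i'}-l_i)$.
\end{enumerate}
Let $\E_0$ refer to the model in which $\Omega\sim\W_d(\nu,I)$ and the rows of $Z$ are independent $\N_d(0,\Sigma)$ given $\Sigma$. In this model $Z$ has density proportional to $w$, so $w$ is integrable, and $\Omega\mid Z\sim\W_d(\nu+n,\Gamma_0^{-1})$.

\begin{prop}\label{volume}
There is a constant $C_0$ such that, for all $t\geq1$ and all $Y\in\R^{n\times d}$ with $\|Y\|_{\op}\geq2$,
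\[
t^{nd}\int_{|\xi|\leq1}w\big(t(Y-\xi)\big)\,d\xi\leq C_0\,t^{-\kappa}w(Y).
\]
\end{prop}

\begin{proof}
Constants in this proof do not depend on $t$ or $Y$. Both $w$ and the unit ball are invariant under orthogonal multiplication on either side, so we may take $Y$ to be rectangular diagonal with decreasing nonnegative entries. Let $s_1,\dots,s_e$ be the entries that are at least $2$. Then $e\geq1$ and $w(Y)\geq c(s_1\cdots s_e)^{-(\nu+n)}$. Write
\[
Y-\xi=\begin{pmatrix}A&B\\B'&D\end{pmatrix},\qquad D_*=D-B'A^{-1}B,
\]
where $A$ is $e\times e$ and empty blocks are omitted. Since $|\xi|\leq1$, the matrices $A^{-1}$, $B$ and $B'$ have spectral norm at most $1$, and $|\det A|\geq2^{-e}s_1\cdots s_e$. In the identity
\[
\begin{pmatrix}A&0\\0&D_*\end{pmatrix}=\begin{pmatrix}I&0\\-B'A^{-1}&I\end{pmatrix}(Y-\xi)\begin{pmatrix}I&-A^{-1}B\\0&I\end{pmatrix},
\]
the outer factors have spectral norm at most $2$. So each singular value on the left is at most $4$ times the corresponding singular value of $Y-\xi$. Therefore
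\[
w\big(t(Y-\xi)\big)\leq Ct^{-e(\nu+n)}\,w(Y)\det(I+t^2D_*^TD_*)^{-(\nu+n)/2}.
\]
Integrate $D$ over all of $\R^{(n-e)\times(d-e)}$. The last factor contributes $Ct^{-(n-e)(d-e)}$. This constant is finite, since at $t=1$ the factor is the function $w$ for the parameters $(n-e,\,d-e,\,\nu+e)$. The other blocks range over sets of bounded volume. The total power of $t$ is
\[
nd-e(\nu+n)-(n-e)(d-e)=-e(\kappa+e-1)\leq-\kappa.\qedhere
\]
\end{proof}

The next proposition uses standard arguments for alternating projections; see \cite{CLM} for their application to Gibbs samplers.

\begin{prop}\label{proj}
Let $K=P_1\cdots P_r$ be a product of orthogonal projections on a Hilbert space, and let $\En(f)=\sum_{i=1}^r\|f-P_if\|^2$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\En(Kf)\leq r^2(\|f\|^2-\|Kf\|^2)$;
\item $\langle f,K^mf\rangle\geq\|f\|^2-\|f\|\sqrt{m\,\En(f)}$ for all $m\geq1$.
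\end{enumerate}
\end{prop}

\begin{proof}
Let $f_0=f$ and $f_l=P_{(l)}f_{l-1}$, where $P_{(l)}$ runs cyclically through $P_r,\dots,P_1$. Then $f_{mr}=K^mf$ and $\|f_{l-1}-f_l\|^2=\|f_{l-1}\|^2-\|f_l\|^2$.

The range of each $P_i$ contains one of $f_1,\dots,f_r$. Hence $\|Kf-P_iKf\|\leq\sum_{l\leq r}\|f_{l-1}-f_l\|$, and the Cauchy--Schwarz inequality gives (a).

For (b), note that $f_{l-1}-f_l$ is orthogonal to the range of $P_{(l)}$. Thus
\[
\langle f,f-K^mf\rangle=\sum_{l=1}^{mr}\langle f-P_{(l)}f,\ f_{l-1}-f_l\rangle\leq\sqrt{m\,\En(f)}\,\|f\|.\qedhere
\]
\end{proof}

\begin{prop}\label{start}
Let $K'$ be $K$ or $K_B$, and let $R$ be a $\Pi$-invariant Markov transition function. If the norm of $(K'R)^m$ on $L_0^2(\Pi)$ is $O(\rho^m)$ for some $\rho<1$, then $K'R$ is geometrically ergodic.
\end{prop}

\begin{proof}
Fix a starting point $x$, on which constants may now depend, and let $\Omega$ be its precision matrix. The function $H(Z,\beta)=\frac12|\theta|^2+\frac12\tr(\Omega\Delta^T\Delta)$ is nonnegative and quadratic, with positive definite Hessian. An iteration of $K'$ begins by updating $r$ blocks of $(Z,\beta)$, where $r=d+1$ or $r=2$. Let $H_l$ be the value of $H$ after $l$ of these updates.

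The $l$th draw has density $e^{-H_l}/N_l$, where $N_l$ is the integral of $e^{-H}$ over the permitted values of the block. By \eqref{cone}, the permitted values include the current value plus any element of a fixed bounded set of positive measure. At these values $H\leq2H_{l-1}+C$. Hence $N_l\geq ce^{-2H_{l-1}}$. The integral of $e^{-H/2}$ over a block is bounded, so the conditional expectation of $e^{H_l/2}$ given the past is at most $Ce^{2H_{l-1}}$. By Jensen's inequality and induction,
\[
\E_x\exp(4^{-l}H_l)\leq C\,\E_x\exp(4^{-(l-1)}H_{l-1})<\infty,\qquad l=1,\dots,r.
\]

Since $\det\Gamma$ grows polynomially in $|\Delta|$, we have $\pi(Z,\beta)\geq ce^{-H(Z,\beta)}$ for $Z\in\Z$. The last update draws $\Sigma$ from its exact conditional. So the density $u$ of $K'(x,\cdot)$ with respect to $\Pi$ satisfies
\[
u=\frac{1}{\pi(Z,\beta)}\prod_{l=1}^r\frac{e^{-H_l}}{N_l}\leq C\exp(H_1+\dots+H_{r-1}).
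\]
By H\"older's inequality, $\int u^{1+s}d\Pi=\E_xu^s<\infty$ for $s=4^{-r}/r$, a value that does not depend on $x$.

For a measurable set $A$, let $\varphi=R(K'R)^{m-1}\{\one_A-\Pi(A)\}$. Then $|\varphi|\leq1$ and $\|\varphi\|\leq C\rho^m$. A second use of H\"older's inequality gives
\[
|(K'R)^m(x,A)-\Pi(A)|=\left|\int u\varphi\,d\Pi\right|\leq C\|\varphi\|^{2s/(1+s)}\leq C\rho^{2sm/(1+s)}.\qedhere
\]
\end{proof}

\begin{prop}\label{upper}
Let $d\geq2$, $1\leq j\leq d$, $0\leq q<\nu$ and $0<\delta<\gamma$. Then $\E\{\sigma_j(Z)^q|Z_{-j}|^\delta\}<\infty$.
\end{prop}

\begin{proof}
Put $\sigma=\Omega_{jj}^{-1/2}$. By (W1), $\E_0(\sigma^q\mid Z)$ is a constant multiple of $\sigma_j(Z)^q$. In view of \eqref{marg}, it suffices to show that $\E_0\{\sigma^q|Z_{-j}|^\delta\one_\Z(Z)\}$ is finite. Since $\delta-\kappa<\min(k,\kappa+2)$, we can choose $\vartheta\in(0,1)$ with
\begin{equation}\label{vt}
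\delta-\kappa<k\vartheta<\kappa+2 .
\end{equation}
Let $s_1^2\geq s_2^2$ be the two largest eigenvalues of $\Sigma_{-j}$, with $s_2=0$ if $d=2$. Let $p_a$ be the probability of $C_a$ under $\N_d(0,\Sigma)$. H\"older's inequality gives
\begin{equation}\label{hold}
\E_0\left\{|Z_{-j}|^\delta\one_\Z(Z)\mid\Sigma\right\}\leq Cs_1^\delta\prod_{i=1}^np_{y_i}^\vartheta\leq Cs_1^\delta\prod_{a\in J}p_a^\vartheta .
\end{equation}

We next bound the probabilities $p_a$. Let $u$ be a unit leading eigenvector of $\Sigma_{-j}$, with a random sign, and let $N=-\Omega_{-j,j}/\sqrt{\Omega_{jj}}$. Write $N=N_1u+N_\perp$ with $N_\perp\perp u$. By (W2) and (W3), the variables $\sigma$, $(s_1,s_2)$, $u$, $N_1$ and $|N_\perp|$ are independent. Moreover $u$ is uniform on the unit sphere, and $N_1$ is standard normal.

Given $\Sigma$, a vector $z\sim\N_d(0,\Sigma)$ can be written as
\[
z_{-j}=s_1\xi u+\eta_{-j},\qquad z_j=\sigma(N^Tz_{-j}+\xi').
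\]
Here $\xi$, $\xi'$ and $\eta_{-j}$ are independent, $\xi$ and $\xi'$ are standard normal, and $\eta_{-j}$ is a centered normal vector orthogonal to $u$ with covariance at most $s_2^2I$. Thus $z_a=s_1\xi v_a+\eta_a$ for $a=0,\dots,d$, where
\[
v_0=\eta_0=0,\qquad v_a=u_a\ \ (a\neq0,j),\qquad v_j=\sigma N_1,\qquad\eta_j=\sigma(N_\perp^T\eta_{-j}+\xi').
\]
The $v_a$ are almost surely distinct. With $\tau=(1+s_2)(1+|N_\perp|)$, the standard deviation of $\eta_a$ is at most $\tau$ for $a\neq j$, and at most $\sigma\tau$ for $a=j$. Define
\[
\ell_{ab}=\frac{\max(1,\sigma)}{|v_a-v_b|}\ \text{ if }j\in\{a,b\},\qquad \ell_{ab}=\frac1{|v_a-v_b|}\ \text{ otherwise}.
\]
If $v_b<v_a<v_{b'}$, then $z\in C_a$ forces
\[
\frac{\eta_b-\eta_a}{s_1(v_a-v_b)}<\xi<\frac{\eta_a-\eta_{b'}}{s_1(v_{b'}-v_a)} .
\]
Since $\xi$ is independent of $\eta$ and has a bounded density,
\begin{equation}\label{pa}
p_a\leq C\frac{\tau}{s_1}\max(\ell_{ab},\ell_{ab'}).
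\end{equation}

Let $b$ and $b'$ minimize and maximize $v_a$ over $a\neq j$. Apply \eqref{pa} with this pair to each $a\notin\{b,b',j\}$. Apply it also to that member of $\{b,b',j\}$ whose value of $v$ is the middle one, using the other two members. In each application, regard the pair that attains the maximum as an edge of a graph on $\{0,\dots,d\}$. This graph has one edge inside $\{b,b',j\}$, and every other vertex is a leaf attached to $b$ or $b'$. So it is a forest in which $j$ has degree at most one. All but two alternatives have received a bound, and hence at least $k$ members of $J$ have. Using $k$ of these bounds, and $p_a\leq1$ for the rest, we get
\begin{equation}\label{forest}
\prod_{a\in J}p_a^\vartheta\leq C\left(\frac\tau{s_1}\right)^{k\vartheta}\sum_F\prod_{\{a,a'\}\in F}\ell_{aa'}^\vartheta,
\end{equation}
where $F$ runs over the finitely many forests with $k$ edges in which $j$ has degree at most one.

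Fix such a forest. If it has an edge at $j$, integrate over $N_1$ first. Because $\sup_y\E_0|N_1-y|^{-\vartheta}<\infty$, this edge contributes at most $C\max(1,\sigma)^\vartheta\sigma^{-\vartheta}\leq C(1+\sigma^{-1})$. The remaining edges, say $l$ in number, form a forest, so the associated linear forms $u_a-u_{a'}$ (with $u_0=0$) are linearly independent. If $U$ is a standard normal vector in $\R^{d-1}$, the product $\prod|U_a-U_{a'}|^{-\vartheta}$ over these edges therefore has finite expectation. That expectation equals the expectation of $|U|^{-l\vartheta}$ times $\E_0\prod|u_a-u_{a'}|^{-\vartheta}$, so the latter is finite too.

Combining this with \eqref{hold} and \eqref{forest}, and integrating out $|N_\perp|$, we obtain
\[
\E_0\left\{\sigma^q|Z_{-j}|^\delta\one_\Z(Z)\right\}\leq C\,\E_0\left\{\sigma^q(1+\sigma^{-1})\right\}\ \E_0\left\{s_1^{\delta-k\vartheta}(1+s_2)^{k\vartheta}\right\}.
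\]
The first factor is finite because $\sigma^{-2}\sim\chi^2_\nu$ and $q<\nu$. By (W2) and (W3), the eigenvalue density of $\Sigma_{-j}^{-1}$ is at most $C\prod_il_i^{\kappa/2+i-2}\exp(-l_i/2)$, and $s_i=l_i^{-1/2}$. So the second factor is finite when $\delta-k\vartheta<\kappa$ and $k\vartheta<\kappa+2$, which is \eqref{vt}.
\end{proof}

\begin{prop}\label{lower}
Let $d\geq2$. Then $\Pi\big(\min_{i,\,1\leq j\leq d}|z_{ij}|\geq r\big)\geq cr^{-\gamma}$ for all large $r$.
\end{prop}

\begin{proof}
Let $C_a(r)=\{z\in C_a:|z_j|\geq r\text{ for }1\leq j\leq d\}$. By \eqref{marg}, it is enough to bound from below the $\E_0$-probability that $z_i\in C_{y_i}(r)$ for all $i$.

For $e\in\{1,2\}$, consider the event that the $e$ largest eigenvalues of $\Sigma$ lie in $[2r^2,3r^2]$ and the others lie in $[1,2]$. By (W3), it has probability at least $cr^{-e(\kappa+e-1)}$. It is independent of the span $V$ of the $e$ leading eigenvectors, which is uniformly distributed. Let $\Sigma_V=I+r^2\mathcal P_V$, where $\mathcal P_V$ is the orthogonal projection onto $V$. On this event $\Sigma_V\preceq\Sigma\preceq3\Sigma_V$, so the $\N_d(0,\Sigma)$ density is at least $3^{-d/2}$ times the $\N_d(0,\Sigma_V)$ density. We now find sets of subspaces $V$ on which
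\begin{equation}\label{good}
\N_d(0,\Sigma_V)\text{ gives probability at least }c\text{ to }C_a(r)\text{ for every }a\in J.
\end{equation}

\step{Case I: $e=1$.}
Choose $a_0\in J$, with $a_0=0$ if $0\in J$. Consider the vectors $v\in\R^d$ such that
\begin{itemize}[nosep]
\item $v_{a_0}\in[-2,-1]$, unless $a_0=0$;
\item $v_a\in[1,2]$ for $a\notin J\cup\{0\}$;
\item the coordinates $v_a$, $a\in J\setminus\{a_0\}$, lie in $[3,4]$ and within $1/r$ of one another.
\end{itemize}
These vectors lie in a fixed ball and have Lebesgue measure at least $cr^{-k}$. So the lines they span have probability at least $cr^{-k}$.

For such a line, $\N_d(0,\Sigma_V)$ is the law of $z=r\xi v+\eta$, where $\xi\sim\N(0,|v|^{-2})$ and $\eta\sim\N_d(0,I)$ are independent. Let $r\geq6$. If $\xi\in[-3,-2]$ and all $|\eta_b|\leq1$, then $z\in C_{a_0}(r)$. If $a\in J\setminus\{a_0\}$, $\xi\in[2,3]$, $\eta_a\in[5,6]$ and $|\eta_b|\leq1$ for $b\neq a$, then $z\in C_a(r)$. These events have probabilities bounded below, so \eqref{good} holds. This case gives the lower bound $cr^{-\kappa-k}$.

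\step{Case II: $e=2$.}
Take distinct points $u_0,\dots,u_d$ on the unit circle, and let
\[
V_0=\left\{\big((u_j-u_0)^T\xi\big)_{j=1}^d:\ \xi\in\R^2\right\}.
\]
This is a plane, because $d\geq2$. For $\xi$ near $u_a$, the corresponding vector lies in $C_a$. Choosing such a $\xi$ generically and scaling it up, we see that $V_0$ meets the interior of $C_a(1)$ for every $a$. If $z\sim\N_d(0,\Sigma_V)$, then $z/r$ converges in distribution to $\N_d(0,\mathcal P_{V_0})$ as $V\to V_0$ and $r\to\infty$. The limit gives positive probability to the interior of each $C_a(1)$. So \eqref{good} holds for all large $r$ and all $V$ in a fixed neighborhood of $V_0$. This case gives the lower bound $cr^{-2\kappa-2}$.

\medskip
Since $\gamma=\min(\kappa+k,\,2\kappa+2)$, the larger of the two bounds is the one required.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} Albert, J.~H. and Chib, S. (1993). Bayesian analysis of binary and polychotomous response data. \emph{J. Amer. Statist. Assoc.} 88, 669--679.
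\bibitem{ALPW} Andrieu, C., Lee, A., Power, S. and Wang, A.~Q. (2022). Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.} 50, 3592--3618.
\bibitem{AZ} Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.} 27. arXiv:2505.14343.
\bibitem{BBCG} Bakry, D., Barthe, F., Cattiaux, P. and Guillin, A. (2008). A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.} 13, 60--66.
\bibitem{Bradley} Bradley, R.~C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.} 2, 107--144.
\bibitem{CK} Chakraborty, S. and Khare, K. (2017). Convergence properties of Gibbs samplers for Bayesian probit regression with proper priors. \emph{Electron. J. Stat.} 11, 177--210.
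\bibitem{CLM} Chlebicka, I., {\L}atuszy\'nski, K. and Miasojedow, B. (2023). Solidarity of Gibbs samplers: the spectral gap. arXiv:2304.02109.
\bibitem{EA} Edwards, Y.~D. and Allenby, G.~M. (2003). Multivariate analysis of multiple response data. \emph{J. Marketing Res.} 40, 321--334.
\bibitem{EJ} Ekvall, K.~O. and Jones, G.~L. (2021). Convergence analysis of a collapsed Gibbs sampler for Bayesian vector autoregressions. \emph{Electron. J. Stat.} 15, 691--721.
\bibitem{HM} Hobert, J.~P. and Marchev, D. (2008). A theoretical comparison of the data augmentation, marginal augmentation and PX-DA algorithms. \emph{Ann. Statist.} 36, 532--554.
\bibitem{IvD} Imai, K. and van Dyk, D.~A. (2005). A Bayesian analysis of the multinomial probit model using marginal data augmentation. \emph{J. Econometrics} 124, 311--334.
\bibitem{JT} Jarner, S.~F. and Tweedie, R.~L. (2003). Necessary conditions for geometric and polynomial ergodicity of random-walk-type Markov chains. \emph{Bernoulli} 9, 559--578.
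\bibitem{JvD} Jiao, X. and van Dyk, D.~A. (2015). A corrected and more efficient suite of MCMC samplers for the multinomial probit model. arXiv:1504.07823.
\bibitem{Jones} Jones, G.~L. (2004). On the Markov chain central limit theorem. \emph{Probab. Surv.} 1, 299--320.
\bibitem{LZ} Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. arXiv preprint.
\bibitem{LS} Liu, J.~S. and Sabatti, C. (2000). Generalised Gibbs sampler and multigrid Monte Carlo for Bayesian computation. \emph{Biometrika} 87, 353--369.
\bibitem{LW} Liu, J.~S. and Wu, Y.~N. (1999). Parameter expansion for data augmentation. \emph{J. Amer. Statist. Assoc.} 94, 1264--1274.
\bibitem{MPR} McCulloch, R.~E., Polson, N.~G. and Rossi, P.~E. (2000). A Bayesian analysis of the multinomial probit model with fully identified parameters. \emph{J. Econometrics} 99, 173--193.
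\bibitem{MR} McCulloch, R.~E. and Rossi, P.~E. (1994). An exact likelihood analysis of the multinomial probit model. \emph{J. Econometrics} 64, 207--240.
\bibitem{Muir} Muirhead, R.~J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley, New York.
\bibitem{Nobile} Nobile, A. (1998). A hybrid Markov chain for the Bayesian analysis of the multinomial probit model. \emph{Stat. Comput.} 8, 229--242.
\bibitem{NT} Nummelin, E. and Tuominen, P. (1982). Geometric ergodicity of Harris recurrent Markov chains with applications to renewal theory. \emph{Stochastic Process. Appl.} 12, 187--202.
\bibitem{QH} Qin, Q. and Hobert, J.~P. (2019). Convergence complexity analysis of Albert and Chib's algorithm for Bayesian probit regression. \emph{Ann. Statist.} 47, 2320--2347.
\bibitem{RW} R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185, 564--603.
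\bibitem{Ros} Rosenthal, J.~S. (1995). Minorization conditions and convergence rates for Markov chain Monte Carlo. \emph{J. Amer. Statist. Assoc.} 90, 558--566.
\bibitem{RH} Roy, V. and Hobert, J.~P. (2007). Convergence rates and asymptotic standard errors for Markov chain Monte Carlo algorithms for Bayesian probit regression. \emph{J. R. Stat. Soc. Ser. B} 69, 607--623.
\bibitem{WR} Wang, X. and Roy, V. (2018). Convergence analysis of the block Gibbs sampler for Bayesian probit linear mixed models with improper priors. \emph{Electron. J. Stat.} 12, 4412--4439.
\end{thebibliography}

\end{document}
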